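\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{que}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rd}[1]{\left\lfloor #1\right\rfloor}

\title{Boundedness of Log Canonical Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Borisov--Alexeev--Borisov theorem to log canonical Fano pairs in every dimension. Pairs with bounded denominators which are $\epsilon$-lc away from the non-klt locus are bounded if and only if their polarised normal cones along that locus are bounded. We also prove that anticanonical volumes satisfy the DCC when only the Cartier index along the non-klt locus is bounded.
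\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to carry the boundedness of Fano varieties over from klt to log canonical singularities. A \emph{Fano pair} is a complex projective lc pair $(X,B)$, with $B$ a $\Q$-divisor, such that $N:=-(K_X+B)$ is ample. We write $Z$ for its non-klt locus, with the reduced structure. A set of Fano pairs of given dimension is \emph{bounded} if $\vol(N)$ is bounded above and there is one $m$ such that, for all of them, $mB$ is integral and $mN$ is very ample.

For klt pairs, Birkar proved boundedness of complements \cite{B1} and went on to prove that $\epsilon$-lc Fano varieties are bounded \cite{B2}. Xu \cite{Xu} extended the first step to lc Fano pairs of dimension at most three; see also \cite{FMX}. The second step does not extend as it stands. Cones over elliptic curves are Gorenstein lc Fano surfaces, smooth outside one point, and they are unbounded.

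\begin{que}
Which sets of Fano pairs are bounded?
\end{que}

We show that the only new obstruction lies along $Z$. Let $F$ be the exceptional divisor of the blow-up of $Z$, that is, the projectivised normal cone, and let $\xi=-F|_F$. Our answer is the following.

\begin{thm}\label{main}
Fix natural numbers $d,r,\mu$ and a real number $\epsilon>0$. Consider the Fano pairs $(X,B)$ of dimension $d$ such that
\begin{itemize}
\item $rB$ is integral, and $rN$ is Cartier near $Z$,
\item $(X,B)$ is $\epsilon$-lc outside $Z$, and
\item $rN|_F+\xi$ is ample, and $(2rN|_F+\xi)^{d-1}\le\mu$.
\end{itemize}
These pairs form a bounded set. The second condition may be omitted for pairs with at least two lc places. Conversely, every bounded set of Fano pairs satisfies the three conditions for some $r,\mu,\epsilon$.
\end{thm}

No bound on the volume is assumed, and $X$ need not be of Fano type or have rational singularities. When $Z$ is empty this is Birkar's theorem, which we use. When $Z$ is a point, the index theorem for slc Calabi--Yau pairs \cite{O1,HLS} supplies the Cartier condition, and only the multiplicity remains.

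\begin{cor}\label{point}
Fix natural numbers $d,r,\mu$ and a real number $\epsilon>0$. Consider the Fano pairs $(X,B)$ of dimension $d$ such that
\begin{itemize}
\item $rB$ is integral,
\item $Z$ is a point $x$ with $\mult_xX\le\mu$, and
\item $(X,B)$ is $\epsilon$-lc outside $x$.
\end{itemize}
These pairs form a bounded set.
\end{cor}

If the normal cone is not controlled, then even an upper bound on the volume does not give boundedness (Example \ref{ex-blowup}). The pairs behave instead like stable pairs of general type. We say that $(X,B)$ has an \emph{$\epsilon$-gap} if each of its log discrepancies is $0$ or at least $\epsilon$. Let $\cF(d,r,\epsilon)$ be the set of Fano pairs of dimension $d$, with $rB$ integral, which satisfy one of the following.
\begin{itemize}
\item[(a)] The pair has an $\epsilon$-gap, and $rN$ is Cartier near each lc centre at whose generic point the pair is not log smooth.
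\item[(b)] The pair has at least two lc places, and $rN$ is Cartier near $Z$.
\end{itemize}
For dlt pairs, (a) asks only for the gap. In (b) there is no condition on the singularities away from $Z$.

\begin{thm}\label{dcc}
The volumes $\vol(N)$ of the pairs in $\cF(d,r,\epsilon)$ satisfy the DCC. The pairs in $\cF(d,r,\epsilon)$ of any given volume form a bounded set.
\end{thm}

The first tool in both proofs is a complement which creates no new lc place.

\begin{thm}\label{compl}
There is a natural number $n$, divisible by $r$ and depending only on $d,r,\epsilon$, with the following property. If $(X,B)\in\cF(d,r,\epsilon)$, then $|nN|\ne\emptyset$, and for general $G\in|nN|$ the pair $(X,B+cG)$ is lc for some $c>\frac1n$. In particular $K_X+B+\frac1nG$ is an $n$-complement with the same lc places as $(X,B)$.
\end{thm}

The gap alone does not suffice for the second assertion of Theorem \ref{dcc} (Example \ref{ex-torsion}). We do not know whether it suffices for the first.

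\section*{Earlier work}
The boundedness theorems of Birkar \cite{B2,B3} and of Hacon, McKernan and Xu \cite{HMX1,HMX2,HMX3} are used throughout. The comparison of volumes at the end of Section \ref{s-main} follows \cite{HMX1}. The lifting of sections in Section \ref{s-lift} is the usual one in the theory of complements, as in \cite{B1} and \cite[Proposition 6.3]{Xu}. Counting sections with a valuation of full rank is the method of Okounkov bodies \cite{LM}.

Fano varieties with small non-klt locus were studied by Ishii \cite{Ish} and by Beltrametti, H\"oring and Novelli \cite{BHN}, who characterised cones among them. Bounded klt complements for $\epsilon$-lc Fano contractions are constructed in \cite{O2}; that result is not needed here.

\section{Preliminaries}

\subsection{Pairs and divisors}
We follow \cite{KM}, but use log discrepancies $a(E,X,B)$. An \emph{lc place} is a prime divisor over $X$ of log discrepancy zero, and an \emph{lc centre} is its image in $X$. For a $\Q$-Cartier divisor $D$, the coefficient of $E$ in the pullback of $D$ is $\ord_ED$. We assume $\epsilon\le1$. A number is \emph{bounded} if it is bounded in terms of the data fixed in the statement under discussion.

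\subsection{Connectedness}\label{conn}
The non-klt locus of a Fano pair is connected. Suppose that $(X,B)$ is projective lc, $K_X+B\sim_\Q0$, and the non-klt locus is disconnected. By \cite[Theorem 1.1]{FS} that locus has two connected components and a dlt model is plt. Hence $(X,B)$ has exactly two lc places.

\subsection{Theorems on boundedness}
We collect the results we need.

\begin{thm}[{\cite[Theorem 1.1]{B2}}]\label{bab}
The varieties underlying $\epsilon$-lc Fano pairs of dimension $d$ lie in a bounded family.
\end{thm}

If moreover $rB$ is integral, then $(X,B)$ is log bounded and $K_X+B$ has bounded Cartier index (compare \cite[Lemma 2.24]{B1}). By \cite{Kol}, a bounded multiple of $N$ is then very ample.

\begin{thm}[{\cite[Corollary 1.4 and Theorem 1.7]{B3}}]\label{polar}
Let $(X,\Delta)$ be a projective lc pair of dimension $d$, with $K_X+\Delta\sim_\Q0$ and $n\Delta$ integral. Let $G$ be a $\Q$-Cartier integral divisor.
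\begin{enumerate}
\item If $(X,\Delta)$ is klt and $G$ is big, then $|mG|$ is birational for some $m=m(d,n)$.
\item Suppose that $G$ is effective and ample, $\vol(G)\le v$, and $(X,\Delta+uG)$ is lc for some $u>0$. Then $(X,\Delta+tG)$ is lc for some rational $t=t(d,n,v)>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{hmx}
Consider projective lc pairs $(X,\Theta)$ of dimension $d$, with $K_X+\Theta$ ample and coefficients in a fixed finite set of rational numbers.
\begin{enumerate}
\item The volumes $\vol(K_X+\Theta)$ satisfy the DCC, and a bounded multiple of $K_X+\Theta$ defines a birational map \cite[Theorem 1.3]{HMX2}.
\item If the volume is bounded above, then the pairs are log birationally bounded, by means of log resolutions of the images of these maps \cite[Lemma 2.4.2 and Theorem 3.1]{HMX1}.
\item If the volume is fixed, then a bounded multiple of $K_X+\Theta$ is very ample \cite[Theorem 1.1]{HMX3}.
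\end{enumerate}
Moreover, the log canonical volume is constant in a projective log smooth family of lc pairs over a smooth connected base \cite[Theorem 1.8]{HMX1}.
\end{thm}

The next result is used only for Corollary \ref{point}.

\begin{thm}[{\cite{O1}, \cite[Corollary 1.5]{HLS}}]\label{index}
Let $(S,B_S)$ be a projective slc pair of fixed dimension, with coefficients in a fixed DCC set of rational numbers and $K_S+B_S\sim_\Q0$. Then $n(K_S+B_S)\sim0$ for a bounded $n$.
\end{thm}

\section{Adjunction and Lifting of Sections}\label{s-lift}

In this section $(X,B)$ is a Fano pair of dimension $d$ with $rB$ integral.

\subsection{Sections on a resolution}\label{Lk}
Take a log resolution $\pi\colon Y\to X$ and write
\[
K_Y+T+\Delta=\pi^*(K_X+B),
\]
where $T$ is the part with coefficient $1$. For $k$ divisible by $r$, put
\[
L_k:=-kK_Y-kT-\rd{(k+1)\Delta}=K_Y+T+\{(k+1)\Delta\}+(k+1)\pi^*N .
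\]
The divisor $L_k-k\pi^*N=k\Delta-\rd{(k+1)\Delta}$ is exceptional, and its coefficients are greater than $-1$. Hence $\pi_*\cO_Y(L_k)=\cO_X(kN)$. Under this identification, the order of a section along a component of $T$ is the order of the corresponding member of $|kN|$.

\begin{lem}\label{free}
Let $Z_0$ be a union of lc centres near which $rN$ is Cartier. Then $|kN|$ has no base point on $Z_0$ for some multiple $k$ of $r$ depending only on $d,r$.
\end{lem}

\begin{proof}
The pair $[Z_0,(K_X+B)|_{Z_0}]$ is quasi-log canonical, and $rN|_{Z_0}$ is an ample line bundle. By effective freeness for such pairs \cite{Liu,F2}, the bundle $kN|_{Z_0}$ is globally generated for some $k$ as in the statement.

Let $T'$ be the sum of the components of $T$ mapping into $Z_0$. We choose $\pi$ so that $\pi(T')=Z_0$. Then
\[
0\to\pi_*\cO_Y(L_k-T')\to\cO_X(kN)\to\cO_{Z_0}(kN)\to0
\]
is exact. The divisor $L_k-T'-(K_Y+T-T'+\{(k+1)\Delta\})$ is the pullback of an ample $\Q$-divisor. So $H^1$ of the first sheaf vanishes by \cite[Theorem 6.3]{F1}, and every section on $Z_0$ lifts.
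\end{proof}

\begin{lem}\label{local-index}
If $Z$ is a point $x$, then $nN$ is Cartier at $x$ for some $n$ depending only on $d,r$.
\end{lem}

\begin{proof}
We may assume $d\ge2$. Let $S$ be the reduced boundary of a $\Q$-factorial dlt model. Adjunction gives an slc pair $(S,B_S)$ with coefficients in a DCC set depending only on $r$. Since $S$ maps to $x$, we have $K_S+B_S\sim_\Q0$. By Theorem \ref{index}, $n(K_S+B_S)\sim0$ for a bounded even multiple $n$ of $r$.

Let $Y$ be a log resolution of the dlt model which is an isomorphism over the generic points of its lc centres. Then $T$ is the birational transform of $S$. A generator of $\cO_S(n(K_S+B_S))$ pulls back to a rational $n$-canonical form on $T$ with divisor $-n\Delta|_T$. Its inverse is a rational section of $L_n|_T$ with divisor $(n\Delta-\rd{(n+1)\Delta})|_T$. This divisor is integral with coefficients greater than $-1$, so the section is regular.

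By Kawamata--Viehweg vanishing $H^1(Y,L_n-T)=0$, so the section lifts. We get $G\in|nN|$ of order zero along $T$. As $G$ is $\Q$-Cartier, it misses $x$.
\end{proof}

\subsection{Adjunction to generically log smooth centres}\label{adj}
Let $V$ be an lc centre at whose generic point $(X,B)$ is log smooth, and let $V^\nu$ be its normalisation. Repeated divisorial adjunction gives a Fano pair $(V^\nu,B_V)$ with
\[
N_V:=-(K_{V^\nu}+B_V)=N|_{V^\nu}.
\]
If $\pi$ is an isomorphism over the generic point of $V$, then this pair is crepant to the one induced on the birational transform $V_Y$, which is a stratum of $T$. We note three facts.

(1) Each lc centre of $(V^\nu,B_V)$ maps onto an lc centre of $(X,B)$ properly contained in $V$.

(2) Let $D\ge0$ be a $\Q$-Cartier divisor not containing $V$. If $(X,B+D)$ is lc on an open set, then $(V^\nu,B_V+D|_{V^\nu})$ is lc over that set. Conversely, if the latter pair is lc, then $(X,B+D)$ is lc near $V$ \cite{Hac,FH}.

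(3) If $(X,B)$ has an $\epsilon$-gap, then so has $(V^\nu,B_V)$. Indeed, a sequence of smooth blow-ups of $V_Y$ is induced by blowing up the same centres in $Y$, and corresponding exceptional divisors have equal log discrepancies. The coefficients of $B_V$ lie in a hyperstandard set depending only on $d,r$ \cite[Lemma 3.3]{B1}. With the gap, they therefore lie in a finite set depending only on $d,r,\epsilon$.

\begin{lem}\label{lift}
Let $V$ be as in \ref{adj}, and let $k$ be a multiple of $r$ with $kB_V$ integral. Members of $|kN|$ not containing $V$ restrict to members of $|kN_V|$. Every member of $|kN_V|$ with positive order along all lc places of $(V^\nu,B_V)$ is such a restriction.
\end{lem}

\begin{proof}
The restriction $L_k|_{V_Y}$ is the divisor attached to $(V^\nu,B_V)$ in \ref{Lk}. This gives the first claim.

Let $T_1,\dots,T_c$ be the components of $T$ containing $V_Y$. Blow up the components of their partial intersections which do not contain $V_Y$. These are disjoint from $V_Y$, and afterwards all partial intersections are irreducible. Each of them contains $V_Y$, so $\pi^*N$ is nef and big on it. Put
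\[
M:=K_Y+T_1+\dots+T_c+\{(k+1)\Delta\}+(k+1)\pi^*N\le L_k .
\]
Kawamata--Viehweg vanishing and induction on the number of components give
\[
H^i\Big(Y,M-\sum_{j\in J}T_j\Big)=0\qquad\text{for } i>0 \text{ and } J\subseteq\{1,\dots,c\}.
\]
By the Koszul resolution of $\cO_{V_Y}$, the map $H^0(Y,M)\to H^0(V_Y,M|_{V_Y})$ is surjective. Its target consists of the sections of $L_k|_{V_Y}$ which vanish on the reduced boundary of $V_Y$.
\end{proof}

\section{Complements without New Lc Places}

By \ref{conn}, an lc place which a complement creates away from the old non-klt locus is one of only two. We first show how to remove it. Nothing is assumed about the volume.

\begin{prop}\label{key}
Given $d,n,\epsilon$, there is a multiple $k$ of $n$ with the following property. Let $(X,B)$ be a Fano pair of dimension at most $d$ with $nB$ integral, and let $G\in|nN|$. Suppose that
\begin{itemize}
\item $(X,B+\frac1nG)$ is lc with exactly two lc places $S$ and $S'$,
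\item $a(S,X,B)=0$, and
\item $a:=a(S',X,B)\ge\epsilon$.
\end{itemize}
Then there is $G'\in|kN|$ with $\ord_SG'>0$ and $\ord_{S'}G'<ka$.
\end{prop}

\begin{proof}
Fix a rational number $0<\theta<\epsilon$ and a multiple $k_0$ of $n$ with $k_0\theta\in\Z$. Let $m$ be as in Theorem \ref{polar}(1) for all dimensions less than $d$. We show that $k=m\cdot n!\cdot k_0$ works.

\emph{Step 1.} Let $\phi\colon Y\to X$ be a $\Q$-factorial dlt model of $(X,B+\frac1nG)$. As there are only two lc places, its boundary is $S+S'+C$ with $\rd C=0$ and $S\cap S'=\emptyset$. We have $n(K_Y+S+S'+C)\sim0$. Write
\[
\tfrac1n\phi^*G=aS'+R .
\]
Then $nR$ is an effective integral divisor containing neither $S$ nor $S'$.

Since $\phi^*N$ is big, we can write $\phi^*N\sim_\Q A+E+eS+e'S'$. Here $A$ is ample, $e>0$, $e'\ge0$, and $E\ge0$ contains neither $S$ nor $S'$. For a small rational $z>0$ put
\[
D:=R+\theta S'-zeS,\qquad x:=\frac{\theta+ze'}{a}-z,\qquad y:=1-\frac{\theta+ze'}{a}.
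\]
We take $z$ so small that $x,y>0$ and $kze<1$. A direct calculation gives
\[
D\sim_\Q(x\phi^*N+zA)+(yR+zE).
\]
The first summand is ample. The second is effective and contains neither $S$ nor $S'$.

\emph{Step 2.} For small $\delta>0$ it follows that $\delta D\sim_\Q K_Y+\Gamma$, with $(Y,\Gamma)$ klt and $\Gamma$ big. By \cite{BCHM} a $D$-MMP ends with a $\Q$-factorial model $Y'$ on which the transform of $D$ is semiample. We keep the same letters for transforms on $Y'$.

A multiple of $D$ is very ample at the generic points of $S$ and $S'$. So these divisors are not contracted, and $D|_{S'}$ is big on $Y'$. The MMP is crepant for $K_Y+S+S'+C$. Hence $(Y',S+S'+C)$ is plt, and $S$ and $S'$ are still disjoint.

\emph{Step 3.} We work on $Y'$. Adjunction gives a klt pair $(S',C_{S'})$ with $n(K_{S'}+C_{S'})\sim0$. Its coefficients are at most $1-\frac1n$. So the local class groups of $Y'$ at codimension one points of $S'$ have order at most $n$.

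Thus $L:=n!\,k_0(R+\theta S')$ restricts to an integral divisor class on $S'$. This class is big, because $S\cap S'=\emptyset$. By Theorem \ref{polar}(1), $mL|_{S'}$ has a non-zero section.

Put $M:=mL-S=k(R+\theta S')-S$. Then
\[
M-S'\sim_\Q K_{Y'}+C+kzeS+kD .
\]
The pair $(Y',C+kzeS)$ is klt and $D$ is nef and big, so $H^1(Y',M-S')=0$. The sheaves $\cO(M)$ and $\cO(M-S')$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}, so their quotient is $\cO_{S'}(mL|_{S'})$. The section therefore lifts. This gives a rational function $h$ such that $\Div h+M$ is effective and does not contain $S'$.

Since $kze<1$, we have $\Div h+kD\ge0$ on $Y'$. The same holds on $Y$, as the MMP is $D$-negative. Hence $G':=\Div h+\frac knG$ is effective on $X$. It satisfies $\ord_SG'\ge1$ and $\ord_{S'}G'=k(a-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compl}]
Let $V$ be an lc centre or $X$ itself. Call a multiple $n\ge2$ of $r$ \emph{good along $V$} if $|nN|\neq\emptyset$ and, for general $G\in|nN|$, the pair $(X,B+cG)$ is lc near $V$ for some $c>\frac1n$. By Bertini's theorem this is a condition on the fixed part of $|nN|$ on a log resolution. It holds as soon as one member satisfies it, and it passes to multiples of $n$. We must find a bounded $n$ which is good along $X$.

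\emph{Step 1.} In case (a), let $Z_0$ be the union of the lc centres at whose generic points the pair is not log smooth. In case (b), let $Z_0=Z$. By Lemma \ref{free}, a bounded $n$ is good along every centre contained in $Z_0$.

We treat the remaining $V$ by increasing dimension, ending with $V=X$, where $B_V=B$. Assume that $n$ is good along all lc centres of dimension less than $\dim V$. By \ref{adj}(3) we may assume that $nB_V$ is integral. It suffices to find $k$, depending only on $d,n,\epsilon$, such that $nk$ is good along $V$. Let $Z_V$ be the non-klt locus of $(V^\nu,B_V)$.

\emph{Step 2.} Suppose $Z_V=\emptyset$. Then we are in case (a), and $(V^\nu,B_V)$ is $\epsilon$-lc. By Theorem \ref{bab}, $|nkN_V|$ is free for a bounded $k$. All its members lift to $X$ by Lemma \ref{lift}. So $nk$ is good along $V$ by \ref{adj}(2).

\emph{Step 3.} Suppose $Z_V\ne\emptyset$. Then $V$ contains a smaller lc centre, so a general $G\in|nN|$ does not contain $V$. Let $G_V$ be its restriction. By \ref{adj}(1) and (2), the pair $(V^\nu,B_V+cG_V)$ is lc near $Z_V$ for some $c>\frac1n$. Let $t$ be the lc threshold of $G_V$ with respect to $(V^\nu,B_V)$. If $t>\frac1n$, then $n$ is good along $V$.

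Assume $t\le\frac1n$. Near $Z_V$, the non-klt locus of $(V^\nu,B_V+tG_V)$ equals $Z_V$. This pair also has an lc centre inside $\Supp G_V$, which must be disjoint from $Z_V$. So its non-klt locus is disconnected. By \ref{conn}, $t=\frac1n$ and the pair has exactly two lc places.

One of them, $S$, is the only lc place of $(V^\nu,B_V)$. This excludes case (b). The other, $S'$, has log discrepancy at least $\epsilon$ with respect to $(V^\nu,B_V)$. Take $G'\in|kN_V|$ as in Proposition \ref{key}. It lifts to $X$ by Lemma \ref{lift}.

The restriction of $|nkN|$ to $V^\nu$ now contains $kG_V$ and $nG'$. We have $\ord_SG_V=0$. For every other prime divisor $P$ over $V^\nu$,
\[
\min\left\{\tfrac1n\ord_PG_V,\ \tfrac1k\ord_PG'\right\}<a(P,V^\nu,B_V).
\]
Hence a general member of the restricted system has lc threshold greater than $\frac1{nk}$. By \ref{adj}(2), $nk$ is good along $V$.
\end{proof}

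\section{Volumes of Log Canonical Fano Pairs}

\begin{proof}[Proof of Theorem \ref{dcc}]
For both claims we may assume $\vol(N)\le v$ for a fixed $v$. Take $n$ and $G$ as in Theorem \ref{compl}, and put $B^+=B+\frac1nG$. By Theorem \ref{polar}(2) there is a fixed rational $t>0$ such that $(X,\Theta)$ is lc, where $\Theta:=B^++tG$. The coefficients of $\Theta$ lie in a fixed finite set, and
\[
\vol(K_X+\Theta)=(tn)^d\vol(N).
\]
The DCC follows from Theorem \ref{hmx}(1).

If $\vol(N)$ is fixed, then a bounded multiple of $K_X+\Theta$ is very ample by Theorem \ref{hmx}(3). Since $n(K_X+B^+)\sim0$ and $G\sim nN$, so is a bounded multiple of $N$.
\end{proof}

The following examples show what happens when a hypothesis is dropped.

\begin{exa}\label{ex-blowup}
Let $X$ be the weighted blow-up of a point of $\PP^3$ with weights $(1,1,k)$ in affine coordinates $x,y,z$. Let $E$ be the exceptional divisor, $H$ the hyperplane class, and $B$ the transform of the plane $z=0$. Then $N=3H-E$ is the ample toric divisor with polytope
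\[
x,y,z\ge0,\qquad x+y+z\le3,\qquad x+y+kz\ge1 .
\]
The variety $X$ is terminal, $B$ is smooth and lies in its smooth locus, and $\vol(N)=27-\frac1k$. All these pairs lie in $\cF(3,1,1)$. So the ACC fails in Theorem \ref{dcc}, and a bound on the volume cannot replace the last condition of Theorem \ref{main}.
\end{exa}

\begin{exa}
Let $X=\PP(1,1,k)$ and let $B$ be a curve of degree $k$ missing the vertex. The pair is log smooth along $Z=B$, it has one lc place, and $\vol(N)=4/k$. So two lc places are needed in condition (b).
\end{exa}

\begin{exa}\label{ex-torsion}
The singularities here are of the kind used in \cite{NS}. Let $\tau$ be a line bundle of order $k$ on an elliptic curve. Let $W=\PP(\cO\oplus\tau)$, with a section $C_0$ of square zero and a fibre $f$. There is an elliptic fibration $g\colon W\to\PP^1$ with $-kK_W\sim g^*\cO(2)$.

Put $L=C_0+2f$ and let $p\colon Y=\PP(\cO\oplus\cO(L))\to W$ have negative section $S$ and positive section $S_\infty$. The divisor $-(K_Y+S)\sim S_\infty-p^*K_W$ is semiample. Its contraction $Y\to X$ contracts $S$ along $g$ and is an isomorphism elsewhere.

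The pair $(X,0)$ is a Fano pair with integral log discrepancies, and its volume is $L^2-3L\cdot K_W=16$. If $rK_X$ is Cartier, then $rK_W$ is a pullback under $g$, so $k$ divides $2r$. Hence these pairs are unbounded, although they have a $1$-gap and fixed volume.
\end{exa}

\section{Boundedness of Log Canonical Fano Pairs}\label{s-main}

We now prove Theorem \ref{main}. The bound on the normal cone limits the number of sections on infinitesimal neighbourhoods of $Z$. We use this twice: to bound the volume, and to exclude divisors such as $E$ in Example \ref{ex-blowup}.

\subsection{Neighbourhoods of the non-klt locus}\label{thick}
Assume $Z\ne\emptyset$ and that the first and third conditions of Theorem \ref{main} hold. Let $\tilde X\to X$ be the blow-up of $Z$. Near $F$, let $Q$ be the pullback of $rN$ and put $M=Q-F$. These are Cartier divisors, $Q|_F$ is nef, and $M|_F$ is ample.

By Fujita's vanishing theorem there is $j_0$ such that $(iM+i'Q)|_F$ is globally generated and has no higher cohomology whenever $i\ge j_0$ and $i'\ge0$. The number $j_0$ is allowed to depend on $(X,B)$.

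\begin{lem}\label{growth}
For natural numbers $\lambda,\lambda'$,
\[
\limsup_{k\to\infty}\frac{h^0(\lambda kF,\ \lambda'kQ)}{k^d/d!}\le d\mu\lambda(\lambda+\lambda')^{d-1}.
\]
\end{lem}

\begin{proof}
Put $l=\lambda k$, $a=\lambda'k$ and $e=a+l+j_0$. The sheaf $\cO_{lF}(aQ)$ is filtered with quotients $\cO_F(iM+(a-i)Q)$ for $0\le i<l$. The divisor $(e-i)M+(e-a+i)Q$ is globally generated on $F$, so it has a section which is not a zero divisor. Hence each quotient embeds in $\cO_F(e(M+Q))$. Finally, $(M+Q)|_F$ is ample of degree at most $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 0.} We first prove the converse. Suppose that $mB$ is integral and $mN$ is very ample. Then the pair is $\frac1m$-lc outside $Z$. The ideal $I_Z$ is the multiplier ideal of $(X,B)$. By Nadel vanishing and Castelnuovo--Mumford regularity, $I_Z\otimes\cO_X(dmN)$ is globally generated. So $rN-F$ is ample on $\tilde X$ for $r=(d+1)m$, and
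\[
(2rN-F)^{d-1}\cdot F\le(2rN-F)^{d-1}\cdot2rN\le(2r)^d\vol(N).
\]

Now take a pair as in the first part of the theorem. By Theorem \ref{bab} we may assume $Z\ne\emptyset$. The pair lies in $\cF(d,r,\min\{\epsilon,\frac1r\})$. By Theorem \ref{dcc}, it suffices to show that $\vol(N)$ lies in a fixed finite set.

Take $n\ge2$ and $G$ as in Theorem \ref{compl}, and put $B^+=B+\frac1nG$. By Lemma \ref{free} we may assume that $|nN|$ has no base point on $Z$. The log discrepancies of $(X,B^+)$ lie in $\frac1n\Z$. Its lc centres lie in $Z$, and none is contained in $\Supp G$.

\emph{Step 1. The volume is bounded.} Let $(Y,S+C)$ be a $\Q$-factorial dlt model of $(X,B^+)$, where $S\neq0$ is reduced and $\rd C=0$. The pullback $G_Y$ of $G$ is its birational transform, so $G_Y\le nC$. As $Y$ is smooth at the generic points of the lc centres, $(Y,C+\frac12S)$ is $\frac1n$-lc.

Run an MMP on $K_Y+C+\frac12S\sim_\Q-\frac12S$. It ends with a Mori fibre space $Y'$. A general fibre $\Phi$ is a $\frac1n$-lc Fano variety on which $S$ is ample. By Theorem \ref{bab}, $\Phi$ is covered by general complete intersection curves $\Gamma$ with $-K_\Phi\cdot\Gamma\le c_0$, for a bounded integer $c_0$.

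A general such curve avoids any given subset of codimension two in $Y'$. So we may regard it as a curve in the smooth locus of $Y$, moving in a covering family. Since $-K_Y\sim_\Q S+C$, we get
\[
S\cdot\Gamma\ge1,\qquad G_Y\cdot\Gamma\le nC\cdot\Gamma\le nc_0 .
\]

Suppose that a non-zero section of $kG$ vanishes on $lF$. Then it has order at least $l$ along every component of $S$, so $l\le nc_0k$. Therefore $H^0(X,knN)$ embeds in $H^0((nc_0+1)kF,\frac nrkQ)$. By Lemma \ref{growth}, $\vol(N)$ is bounded.

\emph{Step 2. A bounded birational model.} As in the proof of Theorem \ref{dcc}, there is a fixed $t>0$ such that $(X,\Theta)$ is lc, where $\Theta=B^++tG$. By Theorem \ref{hmx}(1) and (2), there are a bounded $m$, a log smooth pair $(W,\Sigma)$ in a bounded family with $\Sigma$ reduced, and a birational map $W\bir X$, such that
\begin{itemize}
\item $\Sigma$ contains the transform of $\Supp\Theta$ and every divisor exceptional over $X$, and
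\item $|mG|$ induces a birational morphism from $W$, given by a free and big divisor $H$ which belongs to the bounded family.
\end{itemize}
By Noetherian induction on the family, there are a very ample divisor $A$ on $W$ and a bounded $m_1$ with the following properties. The divisor $A-\Sigma_i$ is very ample for each component $\Sigma_i$ of $\Sigma$, the system $|m_1H-A|$ is non-empty, and $H\cdot A^{d-1}$ is bounded.

Let $E$ be a prime divisor on $X$ which is not contained in $Z$ and is an lc place of $(W,\Sigma)$. Then $\ord_E$ is the monomial valuation, with positive integer weights $e_1,\dots,e_q$, along a component $P$ of some $\Sigma_1\cap\dots\cap\Sigma_q$. In Steps 3--5 we show that $\sum e_i$ is bounded.

Let $J$ be the set of $i\le q$ with $a(\Sigma_i,X,B^+)=0$. The crepant transform of $B^+$ on $W$ is supported on $\Sigma$, so
\[
1\ge a(E,X,B^+)=\sum_{i\le q}e_i\,a(\Sigma_i,X,B^+).
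\]
Hence $\sum_{i\notin J}e_i\le n$. It remains to bound $\kappa:=\sum_{i\in J}e_i$, and we may assume $\kappa\ge1$.

\emph{Step 3. A path of valuations leaving $Z$.} For $0\le s\le\frac1\kappa$, let $w_s$ be the monomial valuation with weights $e_i/\kappa$ for $i\in J$ and $se_i$ for $i\notin J$. All weights are at most $n$. The function $\psi(s):=w_s(I_Z)$ is continuous and piecewise linear. Since $w_{1/\kappa}=\frac1\kappa\ord_E$, we have $\psi(\frac1\kappa)=0$.

We claim that $\psi(0)\ge1$. The open set $U=X\setminus\Supp G$ is affine. The centres on $X$ of $w_0$ and of the $\Sigma_i$ with $i\in J$ are lc centres. So they lie in $Z$ and meet $U$. A function $f\in I_Z(U)$ has no poles on $W$ outside $\Sigma$. Hence
\[
w_0(f)\ge\sum_{i\in J}\frac{e_i}{\kappa}\ord_{\Sigma_i}f\ge1,
\]
which proves the claim.

It follows that there is $s\in(0,\frac1\kappa)$ at which $\psi$ is differentiable and
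\[
\tfrac13\le\psi(s)\le\tfrac23,\qquad\psi'(s)\le-\tfrac\kappa3 .
\]
We fix this $s$.

\emph{Step 4. A valuation of full rank.} Pick a closed point $p\in P$. Choose $a_0,\dots,a_d\in H^0(W,A)$ with $a_0(p)\ne0$, such that the $y_i=a_i/a_0$ are local coordinates at $p$ and $y_i$ defines $\Sigma_i$ for $i\le q$. On $\Z^d$ consider the linear forms
\[
\ell(\gamma)=\sum_{i\le q}w_s(y_i)\gamma_i,\qquad\ell'(\gamma)=\sum_{i\le q,\ i\notin J}e_i\gamma_i .
\]
Order $\Z^d$ first by $\ell$, then by $\ell'$, then lexicographically. Taking the smallest exponent in the Taylor expansion at $p$ defines a valuation $\nu\colon\C(X)^*\to\Z^d$ with residue field $\C$. For each $f\ne0$ and all small $\delta\ge0$,
\[
w_{s+\delta}(f)=\ell(\nu(f))+\delta\,\ell'(\nu(f)).
\]

Let $\tilde x\in\tilde X$ be the centre of $\nu$. It is a closed point, and it lies on $F$ because $\psi(s)>0$. Let $z$ be an equation of $F$ on an affine neighbourhood of $\tilde x$, and put $\beta=\nu(z)$. For small $\delta\ge0$ the valuation $w_{s+\delta}$ is centred in this neighbourhood, so $\psi(s+\delta)=w_{s+\delta}(z)$. Thus $\ell(\beta)=\psi(s)$ and $\ell'(\beta)=\psi'(s)$. In particular
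\[
b:=\max_i|\beta_i|\ge\frac{\kappa}{3n}.
\]

We evaluate $\nu$ on sections of a line bundle by means of a local generator at the centre. Fix $0\ne h\in H^0(W,m_1H-A)$ and put $m_2=m_1mn/r$. We have sections
\[
\sigma_i:=a_ih\in H^0(W,m_1H)\subseteq H^0(X,m_2rN).
\]
Since $|mG|$ has no base point on $Z$, the pullbacks of $mG$ and $H$ agree over a neighbourhood of $Z$. So $\nu(\sigma_i)$ may be computed at $p$. Put $\alpha=\nu(\sigma_0)$. Then
\[
\ell(\alpha)\le n\mult_p(h)\le nm_1H\cdot A^{d-1}\le c_1
\]
for a bounded integer $c_1$.

\emph{Step 5. Counting sections.} Put $\lambda=3(c_1+n+2)$ and $l=\lambda k$, where $k$ is large. Let $j_0\le j\le k$, with $j_0$ as in \ref{thick}. The sheaf $\cO(lQ-jF)/\cO(lQ-lF)$ is filtered with quotients $\cO_F(iM+(l-i)Q)$ for $j\le i<l$. These are globally generated and have no $H^1$. So there is
\[
\tau_j\in H^0(lF,lQ)
\]
whose germ at $\tilde x$ is a unit times $z^j$, modulo $z^l$.

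For $\gamma\in\Z_{\ge0}^d$ with $|\gamma|:=\sum\gamma_i\le k$, consider
\[
\tau_j\,\sigma_0^{k-|\gamma|}\sigma_1^{\gamma_1}\cdots\sigma_d^{\gamma_d}\in H^0\big(lF,(\lambda+m_2)kQ\big).
\]
Its germ lifts to an element of $\cO_{\tilde X,\tilde x}$ of value $j\beta+k\alpha+\gamma$, and
\[
\ell(j\beta+k\alpha+\gamma)\le(1+c_1+n)k<\tfrac l3\le\ell(l\beta).
\]
So this value is smaller than that of every element of the ideal $(z^l)$. It follows that products with distinct values are linearly independent.

Take $j=j_0+i(\rd{k/b}+1)$ for $0\le i<b$. For large $k$ all these numbers are at most $k$. For two such $j$, the vectors $j\beta$ differ by more than $k$ in some coordinate. So the values $j\beta+k\alpha+\gamma$ are all distinct, and
\[
h^0\big(\lambda kF,(\lambda+m_2)kQ\big)\ge b\binom{k+d}{d}.
\]
Lemma \ref{growth} gives $b\le d\mu\lambda(2\lambda+m_2)^{d-1}$. Hence $\kappa$ and $\sum e_i$ are bounded.

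\emph{Step 6. There are finitely many volumes.} Blow up strata of $(W,\Sigma)$ a bounded number of times, so that every lc place whose weights satisfy the bound just found appears as a divisor. The result $W'$ lies in a bounded log smooth family. Let $\Theta'$ be the sum of the transform of $\Theta$ and of all prime divisors on $W'$ exceptional over $X$. We claim that, as spaces of pluricanonical forms,
\[
H^0(W',k(K_{W'}+\Theta'))=H^0(X,k(K_X+\Theta))
\]
for all sufficiently divisible $k$.

The right side is contained in the left because $(X,\Theta)$ is lc. Conversely, take a form on the left and a prime divisor $E$ on $X$. If $E$ appears on $W'$, the required bound on the pole holds by definition. If $E\subseteq Z$, then $E$ has coefficient $1$ in $\Theta$, and the bound holds because $(W',\Theta')$ is lc. In the remaining case $E$ is not an lc place of $(W,\Sigma)$, by Steps 2--5. Then $a(E,W',\Theta')\ge a(E,W,\Sigma)\ge1$, so the form is regular along $E$. This proves the claim.

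Therefore $(tn)^d\vol(N)=\vol(K_{W'}+\Theta')$. The coefficients of $\Theta'$ lie in a fixed finite set, so the pairs $(W',\Theta')$ lie in finitely many log smooth families. By the last assertion of Theorem \ref{hmx}, their volumes take finitely many values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{point}]
By Lemma \ref{local-index}, we may replace $r$ by a bounded multiple so that $rN$ is Cartier at $x$. Then $rN|_F$ is trivial, and $\xi$ is ample with $\xi^{d-1}=\mult_xX\le\mu$. Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHN} M. C. Beltrametti, A. H\"oring, C. Novelli; \emph{Fano varieties with small non-klt locus}, arXiv:1309.5342.

\bibitem{B1} C. Birkar; \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem{B2} C. Birkar; \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

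\bibitem{B3} C. Birkar; \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023), arXiv:2006.11238.

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan; \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{FMX} S. Filipazzi, J. Moraga, Y. Xu; \emph{Log canonical 3-fold complements}, arXiv:1909.10098.

\bibitem{FS} S. Filipazzi, R. Svaldi; \emph{On the connectedness principle and dual complexes for generalized pairs}, arXiv:2010.08018.

\bibitem{F1} O. Fujino; \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem{F2} O. Fujino; \emph{Koll\'ar-type effective freeness for quasi-log canonical pairs}, arXiv:1604.01845.

\bibitem{FH} O. Fujino, K. Hashizume; \emph{Adjunction and inversion of adjunction}, Nagoya Math. J. \textbf{249} (2023).

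\bibitem{Hac} C. D. Hacon; \emph{On the log canonical inversion of adjunction}, Proc. Edinb. Math. Soc. \textbf{57} (2014).

\bibitem{HMX1} C. D. Hacon, J. McKernan, C. Xu; \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013).

\bibitem{HMX2} C. D. Hacon, J. McKernan, C. Xu; \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).

\bibitem{HMX3} C. D. Hacon, J. McKernan, C. Xu; \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{HLS} Z. Hu, K. Liu, Y. Shen; \emph{Uniform indices and effective Iitaka fibrations}, arXiv:2612.25064.

\bibitem{Ish} S. Ishii; \emph{Quasi-Gorenstein Fano 3-folds with isolated non-rational loci}, Compositio Math. \textbf{77} (1991).

\bibitem{Kol} J. Koll\'ar; \emph{Effective base point freeness}, Math. Ann. \textbf{296} (1993).

\bibitem{KM} J. Koll\'ar, S. Mori; \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

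\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}; \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{Liu} H. Liu; \emph{The Angehrn--Siu type effective freeness for quasi-log canonical pairs}, arXiv:1601.01028.

\bibitem{NS} Y. Nakamura, K. Shibata; \emph{A non-klt counterexample to Shokurov's index conjecture}, arXiv:2608.28038.

\bibitem{O1} OpenAI; \emph{Uniform indices for semi-log-canonical log Calabi--Yau pairs}, preprint (2026), github.com/openai/math.

\bibitem{O2} OpenAI; \emph{Bounded klt complements for Fano contractions}, preprint (2026), github.com/openai/math.

\bibitem{Xu} Y. Xu; \emph{Complements on log canonical Fano varieties}, arXiv:1901.03891.

\end{thebibliography}
\end{document}
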